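\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Quenching of infrared radiation in light cones\\ for arbitrary sources}
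\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Radiation is quenched in a future light cone if it agrees there with a state in the Fock space of photons. Buchholz, Ciolli, Ruzzi and Vasselli established this property for the coherent radiation of external charges transported along time shells. Here arbitrary states of the radiation field are considered. Let $E(t)$ be the least energy needed to reproduce a state in the cone with apex at time $t$. It is shown that the entropy of the state relative to the vacuum in the initial cone equals $2\pi\int_0^\infty dt\,E(t)$, with no assumption of normality. So the radiation is quenched whenever $E$ is integrable, and no weaker decay bound suffices. For the transported charges one finds $E(t)=O(t^{-3})$. Moreover, a primary state of finite energy is quenched if and only if the Lorentz symmetry is unbroken in the cone. Two boosts along different axes are enough, and the maximal symmetry groups of unquenched states are determined.
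\end{abstract}

\section{Introduction}

We study in this article which states of the radiation field can be described, inside a future light cone, by photons in Fock space. Buchholz and Roberts \cite{BuRo} proposed to deal with the infrared problems of quantum electrodynamics by restricting the observables to such cones. Buchholz, Ciolli, Ruzzi and Vasselli \cite{BCRV} tested this idea on pairs of external charges, one of which is moved along time shells to light-like infinity. They showed that the resulting radiation induces a representation of positive energy and is normal relative to the vacuum in every future light cone. In their words, it is quenched.

\medskip
Positivity of the energy alone does not imply quenching. Cadamuro and Dybalski \cite{CaDy} found that, for coherent states with the usual infrared singularity, it depends on a reality condition. Biadasiewicz and Dybalski \cite{BiDy} exhibited a family of squeezed states of the scalar field in which both possibilities occur. All these results rest on explicit formulas for the states. Such formulas are not available in general, in particular if the sources are quantized or react to the field.

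\medskip
We establish two criteria which involve neither the sources nor the form of the state. The first one, Proposition~\ref{p.entropy}, holds for all states. It says that the radiation is quenched if the energy remaining in the cone with apex at time $t$ is an integrable function of $t$. This decay condition is optimal. The states of \cite{BCRV} satisfy it with two powers of $t$ to spare. Their normality follows, together with finiteness of their entropy and a rate for their return to the vacuum. The second criterion, Proposition~\ref{p.lorentz}, is necessary and sufficient for states of finite energy. It was pointed out in \cite{BCRV} that quenching restores the Lorentz symmetry, which is broken by charged states in Minkowski space \cite{FMS,Bu}. We prove the converse and determine exactly how much symmetry is needed for it.

\medskip
The relation between entropy and least energy underlying the first criterion was conjectured by Wall \cite{Wa}. It was proved, for vectors in the vacuum representation subject to finiteness conditions, by Ceyhan and Faulkner \cite{CeFa} and by Hollands and Longo \cite{HoLo}. Faulkner \cite{Fa} has recently removed these conditions from the resulting quantum null energy condition. For coherent states see also \cite{Lo,DMMR}. These works presuppose normality, and for normal states our formula should be regarded as a version of their results. The new point is that normality can be concluded from it. The second criterion uses the purification map of Woronowicz \cite{Wo,PuWo}, cf.\ also \cite{So}. We show that it at most doubles the energy, also outside of Fock space. This makes it possible to count the soft photons that are seen in a light cone.

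\medskip
Section~\ref{s2} introduces the algebras and states. The energy criterion and its application to transported charges are the subject of Sect.~\ref{s3}, and Lorentz symmetry is treated in Sect.~\ref{s4}. After some concluding remarks, the technical proofs are supplied in appendices.

\section{Fields and states of finite energy}\label{s2}

It is convenient to describe photons in terms of retarded time. Let $\fh$ be the real Hilbert space of square integrable tangent vector fields on $S^2$. To a real vector-valued test function $h$ with compact support and vanishing divergence we assign the $\fh$-valued \emph{profile}
\be
f_h(u,\bn)\coloneqq\frac1{2\pi}\int dx\,\delta(u-x_0+\bn\bx)\,\boldsymbol h(x)^\perp ,
\ee
where $\perp$ denotes the component orthogonal to $\bn\in S^2$. For $k>0$, the Fourier transform $\widetilde f(k,\bn)=\int du\,e^{iku}f(u,\bn)$ of a profile is the photon wave function at momentum $p=k(1,\bn)$. The one-photon space $\cK$ has the scalar product
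\be
\langle f,g\rangle\coloneqq\frac1{4\pi}\int_0^\infty dk\,k\int d\bn\ \overline{\widetilde f(k,\bn)}\,\widetilde g(k,\bn).
\ee
On the Fock space $\cF$ we have the Weyl operators $W(f)=e^{i\phi(f)}$, $\phi(f)=a(f)+a^*(f)$, the vacuum vector $\Omega$ with state $\omega_0$, and the Hamiltonian $H$. We put $\alpha_t\coloneqq\mathrm{Ad}\,e^{itH}$ and write $\alpha_\Lambda$ for the action of proper orthochronous Lorentz transformations.

\medskip
The operators $e^{iA(h)}=W(f_h)$ generate the C*-algebra $\fV$ of the radiation field. Those with $h$ supported in the open cone $V_++(t,\boldsymbol 0)$ generate a subalgebra $\fV_t$. States given by density matrices on $\cF$ are called \emph{Fock states}. A state is \emph{quenched} in a cone if it agrees with a Fock state on the algebra of that cone. The extended algebra of \cite[Sect.~4]{BCRV}, which includes the gauge bridges, is obtained by taking $\fh=L^2(S^2;\RR^3)$ and omitting $\perp$. This section and the next apply to it without change.

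\medskip
Let $\cD\subset\cK$ be the domain of $k^{-1/2}$ with its graph norm. As a real space it is the Sobolev space $H^{1/2}(\RR;\fh)$. We denote by $\cD_t$ and $\cD_-$ the subspaces of functions supported in $[t,\infty)$ and $(-\infty,0]$, respectively. The Weyl algebras over $\cD$ and $\cD_t$ are denoted by $\fA$ and $\fA_t$. The two lemmas of this section are proved in Appendix~\ref{aA}.

\begin{lemma}\label{l.dense}
The profiles of test functions supported in $V_++(t,\boldsymbol 0)$ are dense in $\cD_t$, and $\cD_0+\cD_-$ is dense in $\cD$.
\end{lemma}

Thus the factors $\cR_t\coloneqq\fV_t''=\fA_t''$ are the half-line algebras of a countable family of chiral currents. The vector $\Omega$ is cyclic and separating for them. The modular objects $\Delta,J$ of $(\cR_0,\Omega)$ are known to act by dilations and by the reflection $(\theta f)(u)\coloneqq f(-u)$, cf.\ \cite{Bo,Lo},
\be\label{e.mod}
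\Delta^{is}H\Delta^{-is}=e^{-2\pi s}H,\qquad JHJ=H,\qquad JW(f)J=W(\theta f).
\ee
Locality and irreducibility imply $\bigcap_t\cR_t=\mathbb C1$. Hence $(\rho-\omega_0)(A_t)\to0$ as $t\to\infty$ for every Fock state $\rho$ and every bounded family $A_t\in\cR_t$.

\medskip
The \emph{energy} $E(\omega)\in[0,\infty]$ of a state on $\fV$ is the infimum of all $E$ such that $\omega$ is a weak* limit of Fock states $\rho$ with $\rho(H)\le E$. Because of the standard estimate
\be\label{e.equi}
\rho(\phi(f)^2)\le4\|k^{-1/2}f\|^2\rho(H)+2\|f\|^2 ,
\ee
the functions $f\mapsto\rho(W(f))$ with $\rho(H)\le E$ are equicontinuous on $\cD$. So a state of finite energy has a unique extension to $\fA$ in whose GNS representation $\pi$ the map $f\mapsto\pi(W(f))$ is strongly continuous. We always use this extension.

\medskip
Soft photons can be removed by filters. For a Borel function $m$ of the frequency with $|m|\le1$ we put
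\be
\Phi_m(W(f))\coloneqq e^{-(\|f\|^2-\|mf\|^2)/2}\,W(mf).
\ee
This is the embedding induced by the isometry $f\mapsto mf\oplus(1-|m|^2)^{1/2}f$, followed by the vacuum expectation in the second factor. So $\Phi_m$ is a normal, unital, completely positive map on $B(\cF)$ which preserves $\fA$. We will mainly use
\be\label{e.filter}
m_\eps(k)\coloneqq\frac k{k+i\eps},\qquad (m_\eps f)(u)=f(u)-\eps\int_0^\infty ds\,e^{-\eps s}f(u-s),
\ee
and write $\Phi_\eps$ for the resulting map. This filter is causal, $\Phi_\eps(\fA_t)\subset\fA_t$ for all $t$. Moreover, $|m_\eps(k)|^2\le k/2\eps$, and $m_\eps f\to f$ in $\cD$ as $\eps\to0$.

\medskip
Finally, let $X$ be the space of configurations of photon momenta, counted with multiplicity, which contain only finitely many momenta with $p_0\ge\eps$ for each $\eps>0$. Let $\cK^\eps\subset\cD$ consist of the wave functions supported in $k\ge\eps$. The algebras $\cN^\eps\coloneqq\{\pi(W(f)):f\in\cK^\eps\}''$ generate $\pi(\fA)''$. The following facts are of a familiar kind.

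\begin{lemma}\label{l.fin}
Let $\omega$ be a state of finite energy with GNS representation $\pi$.
\begin{itemize}
\item[(i)] If $|m(k)|^2\le Ck$, then $\omega\Phi_m$ is a Fock state with $\omega\Phi_m(H)\le E(\omega)$.
\item[(ii)] There is a spectral measure $Q$ on $X$ with values in $\pi(\fA)''$ and the following properties. If a bounded Borel function $F$ depends only on the momenta with $p_0<\eps$, then $Q(F)\coloneqq\int F\,dQ$ commutes with $\cN^\eps$. If a unitary $U$ implements $\alpha_\Lambda$ in $\pi$, then $UQ(F)U^*=Q(F\circ\Lambda^{-1})$. If $Q$ is concentrated on finite configurations, then $\omega$ is a Fock state.
\item[(iii)] The spacetime translations are unitarily implemented in $\pi$, with generators satisfying the spectrum condition.
\end{itemize}
\end{lemma}

\section{Residual energy and radiation in light cones}\label{s3}

Let $\omega$ be any state on $\fV_0$. An observer who starts at time $t\ge0$ has missed part of the radiation. We measure what is left by the \emph{residual energy}
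\be
E_\omega(t)\coloneqq\inf\{E(\omega'):\ \omega'\text{ is a state on }\fV,\ \ \omega'=\omega\text{ on }\fV_t\}.
\ee
It is a non-increasing function of $t$ with values in $[0,\infty]$. As a function on the state space of $\fV_t$ it is convex. It is also weak* lower semicontinuous, since the sets $\{\omega':E(\omega')\le E\}$ are compact. So it is the supremum of its continuous affine minorants, which means that
\be\label{e.dual}
E_\omega(t)=\sup\{\omega(B):\ B=B^*\in\fV_t,\ B\le H\}.
\ee
Inequalities involving $H$ are understood in the sense of forms. Thus $E_\omega(t)$ is the best lower bound on the energy that can be certified by measurements in the later cone.

\medskip
Let $S_\omega(t)$ be Araki's entropy of $\omega$ relative to $\omega_0$ on $\fV_t$. We recall some of its properties, cf.\ \cite[Chs.~5 and 12]{OhPe} and \cite{Ar,Pe}. It is weak* lower semicontinuous in $\omega$. One has $S_\omega(0)=\sup_{t>0}S_\omega(t)$, because $\bigcup_{t>0}\fV_t$ is norm dense in $\fV_0$. If $S_\omega(t)$ is finite, $\omega$ extends to a normal state on $\cR_t$, and for normal states the entropy can be computed on that algebra. For selfadjoint $h\in\cR_0$ let
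\[
\Omega^h\coloneqq e^{(\log\Delta+h)/2}\,\Omega,\qquad c(h)\coloneqq\log\|\Omega^h\|^2,
\]
and let $\varphi^h$ be the normalized state on $\cR_0$ induced by $\Omega^h$. The function $c$ is continuous along bounded, strongly convergent sequences, and for normal $\omega$
\be\label{e.var}
S_\omega(0)=\sup_h\big(\omega(h)-c(h)\big),\qquad c(h')\ge c(h)+\varphi^h(h'-h).
\ee
By Gaussian smearing, the supremum may be restricted to those $h$ which are entire analytic for the modular group.

\medskip
Entropy and energy are linked by two inequalities in the vacuum representation. They are proved in Appendix~\ref{aB}, using the monotonicity of relative modular operators and the flow that they generate, as in \cite{CeFa,HoLo}.

\begin{lemma}\label{l.two}
(i) Let $h=h^*\in\cR_0$ be entire analytic. There is a bounded family of selfadjoint operators $h_t\in\cR_t$, $t\ge0$, with $h_0=h$, such that
\[
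\omega_0(h_t)\le c(h),\qquad h_s-h_t\le2\pi(t-s)H\quad\text{for }0\le s\le t .
\]
(ii) Let $g=g^*\in\cR_0$ be such that $\dot g\coloneqq\frac d{dt}\alpha_t(g)|_{t=0}$ exists in norm. If $B=B^*\in\cR_0$ and $B\le H$, then $\varphi^g(2\pi B+\dot g)\le0$.
\end{lemma}

We first bound the entropy from above. Suppose that $\omega$ is the restriction of a state of finite energy, denoted by the same symbol. The first part of the lemma cannot be applied to $\omega$, which is not known to be normal. So we pass to the Fock states $\omega_\eps\coloneqq\omega\Phi_\eps$. Let $\omega'$ be any state of finite energy which agrees with $\omega$ on $\fV_s$, hence on $\fA_s$. Since the filter is causal, the Fock states $\omega'\Phi_\eps$ and $\omega_\eps$ agree on $\cR_s$, and the former has mean energy at most $E(\omega')$. It follows that
\be
\omega_\eps(h_s)-\omega_\eps(h_t)\le2\pi(t-s)E_\omega(s),\qquad 0\le s\le t .
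\ee
Adding these inequalities for consecutive intervals of length $\delta$ gives
\[
\omega_\eps(h)-\omega_\eps(h_{N\delta})\le2\pi\delta E(\omega)+2\pi\int_0^\infty dt\,E_\omega(t).
\]
For large $N$ we have $(\omega_\eps-\omega_0)(h_{N\delta})\to0$, whereas $\omega_0(h_{N\delta})\le c(h)$. Letting $N\to\infty$, then $\delta\to0$, and using \eqref{e.var}, we find $S_{\omega_\eps}(0)\le2\pi\int_0^\infty dt\,E_\omega(t)$. Since $\omega_\eps\to\omega$, lower semicontinuity yields the same bound for $S_\omega(0)$.

Now let $\omega$ be any state for which the integral is finite. On each $\fV_t$ with $t>0$ it agrees with a state of finite energy. So, by translation covariance, $S_\omega(t)\le2\pi\int_t^\infty ds\,E_\omega(s)$, and we may let $t$ tend to $0$.

\medskip
For the opposite inequality we may assume that $S_\omega(0)$ is finite, so $\omega$ is normal. Take selfadjoint $B_j\in\fV_{j\delta}$ with $B_j\le H$, $j=1,\dots,N$. By averaging over small positive time translations we replace them by operators in $\cR_{j\delta}$ which are smooth in norm under $\alpha_t$. They are still bounded by $H$, and their expectation values change as little as we please. Put $B(s)\coloneqq B_j$ for $(j-1)\delta\le s<j\delta$, and
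\[
g_t\coloneqq2\pi\,\alpha_{-t}\Big(\int_t^{N\delta}ds\,B(s)\Big)\in\cR_0,\qquad0\le t\le N\delta .
\]
The right derivative of $t\mapsto g_t$ is $-2\pi\alpha_{-t}(B(t))-\dot g_t$. By Lemma~\ref{l.two}(ii) and the second relation in \eqref{e.var}, the continuous function $t\mapsto c(g_t)$ has non-negative lower right derivative. Hence $c(g_0)\le c(g_{N\delta})=0$ and
\[
S_\omega(0)\ge\omega(g_0)-c(g_0)\ge2\pi\delta\sum_{j=1}^N\omega(B_j).
\]
In view of \eqref{e.dual} this gives $S_\omega(0)\ge2\pi\delta\sum_{j\ge1}E_\omega(j\delta)\ge2\pi\int_\delta^\infty dt\,E_\omega(t)$ for all $\delta>0$. We have thus obtained our first main result.

\begin{proposition}\label{p.entropy}
For every state $\omega$ on $\fV_0$ one has, as an equality in $[0,\infty]$,
\be\label{e.main}
S_\omega(t)=2\pi\int_t^\infty ds\,E_\omega(s),\qquad t\ge0 .
\ee
In particular, every state with integrable residual energy is quenched in $V_+$.
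\end{proposition}

For a state on $\fV$ the formula holds for all real $t$, and $E_\omega(t)\le E(\omega)$. Every future light cone is contained in one with apex on the time axis. So a state of finite energy whose residual energy is integrable at infinity is quenched, with finite entropy, in all future light cones.

\medskip
To see that the decay condition cannot be relaxed, consider the coherent states
\be\label{e.coh}
\omega_b(W(f))\coloneqq e^{i\int du\,(b(u),f(u))}\,\omega_0(W(f)),\qquad b\in L^2(\RR;\fh).
\ee
If $\widetilde b$ vanishes near $k=0$, this is a Fock state with mean energy $\int du\,|b(u)|^2$. By approximation, and by cutting off $b$ at time $t$, one obtains in general
\be\label{e.cohE}
E(\omega_b)\le\int du\,|b(u)|^2,\qquad E_{\omega_b}(t)\le\int_t^\infty du\,|b(u)|^2 .
\ee
Let $e$ be a non-integrable function on $[0,\infty)$ which decreases to $0$. Choose $\chi\in C_c^\infty((1,2);\fh)$ with $\int du\,|\chi(u)|^2=1$ and put
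\[
\chi_j(u)\coloneqq\chi(2^{-j}u),\qquad\beta_j^2\coloneqq2^j\big(e(2^{j+1})-e(2^{j+2})\big),\qquad b\coloneqq\sum_{j\ge0}2^{-j}\beta_j\chi_j .
\]
Then $\int_t^\infty du\,|b(u)|^2\le e(t)$, and $4\sum_j\beta_j^2\ge\int_2^\infty dt\,e(t)=\infty$. Scaling shows that $|\langle\chi_i,\chi_j\rangle|\le C2^{-|i-j|}$. Hence the functions $f_N\coloneqq\pi\sum_{j\le N}\beta_j\chi_j/\sum_{j\le N}\beta_j^2\in\cD_0$ tend to $0$ in $\cK$, and $W(f_N)\to1$ strongly on $\cF$. But $\omega_b(W(f_N))\to-1$. This proves the next statement.

\begin{proposition}\label{p.opt}
For every non-integrable function $e$ decreasing to $0$ there is a coherent state $\omega$ of finite energy with $E_\omega(t)\le e(t)$, $t\ge0$, which is not quenched in $V_+$.
\end{proposition}

We turn to the transported charges of \cite{BCRV}. In Appendix~\ref{aC} we show that their states, with or without the gauge bridge, are of the form \eqref{e.coh}, where $b$ vanishes for $u<0$ and
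\be\label{e.decay}
|b(u)|\le C(1+u)^{-2},\qquad u>0 .
\ee
We combine this with \eqref{e.cohE}, Proposition~\ref{p.entropy} and Pinsker's inequality $\|(\omega-\omega_0)\upharpoonright\fV_t\|^2\le2S_\omega(t)$. Together with Lemma~\ref{l.fin}(iii), the outcome contains the positivity of the energy and the normality established in \cite[Props.~3.1, 3.2, 4.3, 4.4]{BCRV}.

\begin{proposition}\label{p.charges}
Let $\omega$ be one of the states obtained in \cite{BCRV} by moving a compensating charge to light-like infinity. It has finite energy and is quenched, with finite relative entropy, in every future light cone. For $t\ge0$,
\[
E_\omega(t)\le\frac C{(1+t)^3},\qquad S_\omega(t)\le\frac C{(1+t)^2},\qquad\|(\omega-\omega_0)\upharpoonright\fV_t\|\le\frac C{1+t}.
\]
\end{proposition}

\section{Lorentz symmetry and radiation in light cones}\label{s4}

Let $\omega$ be a state of finite energy on the algebra of the radiation field, with GNS representation $\pi$. We put $\cM\coloneqq\pi(\fA_0)''$ and denote its center by $\cZ$. The elements of $\cZ$ commute with $\pi(W(f))$ for $f\in\cD_0$ and, by Huygens's principle, for $f\in\cD_-$. So they are central in $\pi(\fA)''$ by Lemma~\ref{l.dense}. In particular, $\omega$ is faithful on $\cZ$, and $\cM$ is determined by the restriction of $\omega$ to the cone.

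\medskip
We define the \emph{unbroken group} $G_\omega$ as the group of all $\Lambda$ for which $\alpha_\Lambda$ extends to an automorphism of $\cM$ that fixes $\cZ$ pointwise. If $\omega$ is pure, or merely primary, $\cM$ is a factor. Then $\Lambda\in G_\omega$ just means that $\omega$ and $\omega\alpha_\Lambda$ are quasi-equivalent on $\fV_0$, so they lie in the same charge class in the sense of \cite{BuRo}. If $\omega$ is quenched in $V_+$, then $\pi\upharpoonright\fA_0$ is quasi-equivalent to the vacuum representation, and $G_\omega$ is the whole Lorentz group. By Lemma~\ref{l.fin}(iii), $\omega$ is then quenched in all future light cones.

\medskip
For the converse we would like to extract a preferred frame from the soft photons. The spectral measure $Q$ of $\omega$ is of no use here, since it also counts photons that are not seen in the cone. We therefore replace $\omega$ by a state which depends only on its restriction to $\fA_0$. Let $\cM$ act in standard form \cite{Ha}, with conjugation $\widehat J$, and let $\xi$ be the vector in the natural cone which represents $\omega$. The operators
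\be\label{e.mirror}
\widehat\pi(W(f+\theta g))\coloneqq\pi(W(f))\,\widehat J\pi(W(g))\widehat J,\qquad f,g\in\cD_0,
\ee
satisfy the Weyl relations over $\cD_0+\cD_-$. They have the commutant $\cZ$, and $\xi$ is cyclic for them. We call $\widehat\omega\coloneqq\langle\xi,\widehat\pi(\,\cdot\,)\xi\rangle$ the \emph{mirror state}. It agrees with $\omega$ in $V_+$ and with the mirror image of $\omega$ in the backward cone. The following lemma is proved in Appendix~\ref{aD}.

\begin{lemma}\label{l.mirror}
The mirror state extends to a state on $\fA$ with $E(\widehat\omega)\le2E(\omega)$, whose GNS representation is the continuous extension of $\widehat\pi$. It is a Fock state if and only if $\omega$ is quenched in $V_+$.
\end{lemma}

Let $\Lambda\in G_\omega$. The canonical implementation $U_\Lambda$ of the corresponding automorphism of $\cM$ commutes with $\widehat J$ and with $\cZ$. Moreover, $\Lambda$ commutes with $\theta$, since on $\cF$ it preserves $\cR_0$ and $\Omega$. So, by \eqref{e.mirror} and continuity, $U_\Lambda$ implements $\alpha_\Lambda$ in the representation $\widehat\pi$ of the whole algebra $\fA$.

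\medskip
Suppose now that $\omega$ is not quenched, and let $Q$ be the spectral measure of $\widehat\omega$. By Lemmas~\ref{l.fin} and \ref{l.mirror}, its spectral projection $Z$ for the set of infinite configurations is different from $0$. Let $\mathsf H$ be the hyperboloid of four-velocities, with hyperbolic distance $d$. Given $x\in\mathsf H$ and an infinite configuration, we enumerate its momenta as $p_1^x,p_2^x,\dots$ in order of decreasing energy $px$, breaking ties lexicographically. Let $\bn_i^x$ be their directions. For $x,y\in\mathsf H$ and $\chi\in C(S^2)$ we define
\be
C_n(x,y)\coloneqq\frac1n\sum_{i=1}^n\log\frac{p_i^y\,y}{p_i^x\,x},\qquad\nu_n^x(\chi)\coloneqq\frac1n\sum_{i=1}^n\chi(\bn_i^x).
\ee
On finite configurations these functions are put equal to $0$. Every light-like momentum satisfies $|\log(py/px)|\le d(x,y)$. Hence the $i$-th largest energies in the two frames obey the same bound, and $|C_n(x,y)|\le d(x,y)$. The product of the $n$ largest energies in the frame $y$ is at least $\prod_{i\le n}(p_i^x\,y)$. So, putting $l\coloneqq(1,\bn)$ and $\chi_{x,y}(\bn)\coloneqq\log(ly/lx)$, we have
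\be\label{e.coc}
C_n(x,y)+C_n(y,z)=C_n(x,z),\qquad C_n(x,y)\ge\nu_n^x(\chi_{x,y}).
\ee

If the finitely many momenta with $p_0\ge\eps$ are deleted from a configuration, both enumerations are eventually shifted by the same number of places. So $C_n(x,y)$ and $\nu_n^x(\chi)$ change by uniformly bounded terms that tend pointwise to $0$ for large $n$. Let $C(x,y)$ and $\nu^x(\chi)$ be the weak limits of $Q(C_n(x,y))$ and $Q(\nu_n^x(\chi))$ along a fixed free ultrafilter. By dominated convergence and Lemma~\ref{l.fin}(ii), they commute with every $\cN^\eps$. Hence they belong to $\cZ$. For $\Lambda\in G_\omega$ it follows that
\be
C(\Lambda x,\Lambda y)=U_\Lambda C(x,y)U_\Lambda^*=C(x,y).
\ee
Note that $\nu^x(1)=Z$. We evaluate these operators in a state on $\cZ$ in which $Z$ has the value $1$. By \eqref{e.coc} we obtain a Lipschitz function $F$ on $\mathsf H$ and probability measures $\mu^x$ on $S^2$ such that, for $\Lambda\in G_\omega$,
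\be\label{e.F}
F(\Lambda y)-F(\Lambda x)=F(y)-F(x)\ge\int d\mu^x(\bn)\,\log\frac{ly}{lx}.
\ee

Let $\Xi_x\subset S^2$ be the set of accumulation points at infinity of $\{y:F(y)\le F(x)\}$. Suppose that a sequence $y_j=(\cosh r_j,\,\bn_j\sinh r_j)$ in the latter set satisfies $r_j\to\infty$ and $\bn_j\to\bn_\infty$. The functions $r_j^{-1}\log(ly_j)$ take values in $[-1,1]$ and tend to $1$ for $\bn\ne\bn_\infty$. Dividing \eqref{e.F} by $r_j$ and applying Fatou's lemma, we get $0\ge1-2\mu^x(\{\bn_\infty\})$. So $\Xi_x$ has at most two points. The sets $\Xi_x$ are totally ordered by inclusion, hence their union $\Xi$ also has at most two points. By \eqref{e.F}, $G_\omega$ permutes the sublevel sets of $F$ and thus preserves $\Xi$. If $\Xi$ is empty, all sublevel sets are compact. Then $F$ attains its minimum on a compact set which is invariant under $G_\omega$, and the circumcenter of this set is a fixed point.

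\medskip
A group of Lorentz transformations is called \emph{elementary} if it preserves a rest frame, a light-like direction, or an unordered pair of such directions. We have established our second main result.

\begin{proposition}\label{p.lorentz}
For a state $\omega$ of finite energy the following are equivalent.
\begin{itemize}
\item[(a)] $\omega$ is quenched in $V_+$, hence in every future light cone.
\item[(b)] $G_\omega$ is the proper orthochronous Lorentz group.
\item[(c)] $G_\omega$ is not elementary.
\end{itemize}
\end{proposition}

Two boosts along different axes through the origin generate a group which is not elementary. So a primary state of finite energy is quenched as soon as two such boosts preserve its charge class. Condition (c) cannot be weakened, as is shown in Appendix~\ref{aE}.

\begin{proposition}\label{p.sharp}
Let $G$ be the stabilizer of a rest frame, of a light-like direction, or of a pair of such directions. There is a pure state $\omega$ of finite energy with $G_\omega=G$ which is not quenched in $V_+$.
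\end{proposition}

\section{Conclusions}

The quenching of infrared radiation found in \cite{BCRV} does not depend on the classical nature of the charges or on the coherence of their radiation. It occurs whenever the energy leaves the later light cones at an integrable rate. The transport of charges along time shells, with its rate $t^{-3}$, is far from the borderline.

\medskip
For states of finite energy, the Lorentz invariance of the resulting infrared cutoff is equivalent to quenching. Any primary infrared cloud that remains visible in a light cone marks a rest frame, or one or two light-like directions. These are fixed by the charge class alone.

\medskip
Both criteria refer only to the state of the free radiation field. So they apply equally to the outgoing radiation of charges with back-reaction. We have not shown that the dynamics of quantum electrodynamics satisfies either of them. We also note that Proposition~\ref{p.lorentz} has been proved for states of finite energy in the sense of Sect.~\ref{s2}, not for all representations satisfying the spectrum condition.

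\appendix

\section{Appendix}\label{aA}

We prove here Lemmas~\ref{l.dense} and \ref{l.fin}. For the first one we may take $t=0$. Profiles of test functions supported in $V_+$ clearly lie in $\cD_0$. Let $b\in H^{-1/2}(\RR;\fh)$ annihilate them. Since $C_c^\infty((0,\infty);\fh)$ is dense in $\cD_0$, we must show that $b$ vanishes for $u>0$. As $V_+$ is stable under positive time translations, we can mollify $b$ from one side and assume that it is square integrable together with all of its $u$-derivatives. Testing with $h=(-\nabla\boldsymbol g,\partial_0\boldsymbol g)$ gives
\[
\int d\bn\,(\partial_ub)(x_0-\bn\bx,\bn)=0,\qquad x\in V_+ .
\]
Differentiation with respect to $\bx$ at $\bx=0$ shows that, for every monomial $q$, the function $u\mapsto\int d\bn\,q(\bn)b(u,\bn)$ is a polynomial on $u>0$. Being square integrable, it vanishes there, and so does $b$. Next, a functional annihilating $\cD_0+\cD_-$ is supported at $u=0$. Its Fourier transform is a polynomial which is square integrable for the measure $dk/(1+|k|)$, hence zero. This proves Lemma~\ref{l.dense}.

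\medskip
Turning to Lemma~\ref{l.fin}, note that in any regular state $\omega'$
\begin{gather*}
\omega'(\phi(f)^2)=\sup_{s>0}\,2s^{-2}\big(1-\mathrm{Re}\,\omega'(W(sf))\big),\\
4\,\omega'(a^*(f)a(f))=\omega'(\phi(f)^2)+\omega'(\phi(if)^2)-2\|f\|^2 .
\end{gather*}
So the occupation numbers $\omega'(a^*(f)a(f))$, $f\in\cD$, are lower semicontinuous under pointwise convergence. The same then holds for the mean photon number and the mean energy, which are suprema of finite sums of them. If $\rho$ is a Fock state with $\rho(H)\le E$, then $\rho\Phi_m$ has mean energy $\rho(d\Gamma(k|m|^2))\le E$ and mean photon number $\rho(d\Gamma(|m|^2))\le CE$. A regular state with finite mean photon number is a Fock state \cite[Thm.~5.2.14]{BrRo}. This proves (i).

\medskip
Taking for $m$ the characteristic function of $[\eps,\infty)$, we see that $\omega$ is a Fock state on the Weyl algebra over $\cK^\eps$. The same is true of its transforms by Weyl operators. So $\pi$ restricts to a multiple of the Fock representation there, and $\cN^\eps$ is canonically isomorphic to the algebra of bounded operators on the Fock space over $\cK^\eps$. Multiplication by symmetric functions of the momenta defines a spectral measure in $\cN^\eps$ on the finite configurations with $p_0\ge\eps$. These measures are consistent under the deletion of soft momenta, and Kolmogorov's theorem yields $Q$.

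The commutation and covariance properties hold in Fock space. So they hold in $\pi$ for functions that depend only on the momenta above some positive energy, and they extend to all bounded Borel functions by a monotone class argument. Let $\Psi$ be the GNS vector and $Q_\eps$ the projection onto the configurations without momenta below $\eps$. On each $\cN^\delta$, $\delta<\eps$, the vector $Q_\eps\Psi$ induces the product of a fixed normal functional on $\cN^\eps$ with the vacuum of the remaining modes. By continuity it induces a multiple of a Fock state on $\fA$. If $Q$ is concentrated on finite configurations, then $Q_\eps\Psi\to\Psi$ as $\eps\to0$, which completes the proof of (ii).

\medskip
By (i) and monotone convergence, the total energy $\sum p_0$ of a configuration has mean value at most $E(\omega)$ in $\Psi$. The projection onto the set where it is finite commutes with all $\cN^\eps$ and fixes $\Psi$, so it equals $1$. Hence $x\mapsto Q(e^{ix\sum p})$ is a continuous unitary representation of the translations which satisfies the spectrum condition. Splitting the sum at $p_0=\eps$ shows that it acts correctly on each $\cN^\eps$. This proves (iii).

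\section{Appendix}\label{aB}

This appendix contains the proof of Lemma~\ref{l.two}. If $h$ is entire analytic, the cocycle $s\mapsto e^{is(\log\Delta+h)}\Delta^{-is}$ extends to an entire function with invertible values in $\cR_0$. So $\Omega^h=A\Omega$ with $A\in\cR_0$ invertible. Since $\Omega^h$ lies in the natural cone, we also have $\Omega^h=JAJ\Omega$. The functional $\psi\coloneqq\langle\Omega^h,\,\cdot\ \Omega^h\rangle$ therefore satisfies $\lambda^{-1}\omega_0\le\psi\le\lambda\omega_0$ for some $\lambda\ge1$, on $\cR_0$ and hence on every $\cR_t$, $t\ge0$.

\medskip
Let $D_t$ be the relative modular operator, defined by the closure of the form $B\Omega\mapsto\psi(BB^*)$, $B\in\cR_t$. By a theorem of Araki \cite{Ar}, the two-sided bound on $\psi$ implies that there is a unique selfadjoint $h_t\in\cR_t$, with $\|h_t\|\le\log\lambda$, such that
\[
\log D_t=\log\Delta_t+h_t,\qquad\Delta_t\coloneqq e^{itH}\Delta e^{-itH}.
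\]
In particular $h_0=h$. Jensen's inequality gives
\[
\omega_0(h_t)=\langle\Omega,\log D_t\,\Omega\rangle\le\log\psi(1)=c(h).
\]
For $s\le t$, the form of $D_t$ is a restriction of that of $D_s$. Hence $(r+D_t)^{-1}\le(r+D_s)^{-1}$ for all $r>0$. Integration over $r$ yields $\log D_s\le\log D_t$ on the intersection of the domains of these operators. By \eqref{e.mod}, $\log\Delta_t=\log\Delta+2\pi tH$ on the G\aa rding space of the group generated by the dilations and time translations. So $h_s-h_t\le2\pi(t-s)H$ on that space, which is a core for $H$. This proves (i).

\medskip
For (ii) let $K\coloneqq\log\Delta+g$, $\Gamma_s\coloneqq e^{isK}\Delta^{-is}$, $\sigma^0_s\coloneqq\mathrm{Ad}\,\Delta^{is}$ and $\sigma^g_s\coloneqq\mathrm{Ad}\,e^{isK}$. On $\cR_0$, the latter is the modular group of $\varphi^g$. Since $\partial_s\Gamma_s=i\Gamma_s\sigma_s^0(g)$, one has
\[
\Gamma_se^{itH}\Gamma_s^*-e^{itH}=i\int_0^sdr\,\Gamma_r\big(\sigma_r^0(g)-\alpha_t\sigma_r^0(g)\big)e^{itH}\Gamma_r^* .
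\]
By \eqref{e.mod}, the derivative of $\alpha_t\sigma_r^0(g)$ at $t=0$ is $e^{2\pi r}\sigma_r^0(\dot g)$. Dividing by $it$ and letting $t\to0$, we find $\Gamma_sH\Gamma_s^*=H-\int_0^sdr\,e^{2\pi r}\sigma_r^g(\dot g)$. Now $B\le H$ implies $\sigma_s^g(B)\le e^{isK}He^{-isK}=e^{-2\pi s}\Gamma_sH\Gamma_s^*$, that is,
\[
\sigma^g_s(B)+\int_0^sdr\,e^{-2\pi(s-r)}\sigma_r^g(\dot g)\le e^{-2\pi s}H .
\]
The left hand side is bounded in norm, uniformly in $s\ge0$. So the upper limit of its expectation values for $s\to\infty$ is non-positive for vectors in the domain of $H$, and then for all vectors. In the $\sigma^g$-invariant state $\varphi^g$ this limit is $\varphi^g(B)+\varphi^g(\dot g)/2\pi$, which proves (ii).

\section{Appendix}\label{aC}

We establish the bound \eqref{e.decay}. The construction in \cite[Sect.~3]{BCRV} involves test functions $\vartheta_0$, supported in $[\tau_1,\tau_2]\subset(0,\infty)$, and $\vartheta_1,\sigma$ with compact support in $\RR^3$, where $\sigma$ vanishes near the origin. Put
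\[
\brho_s(\bx)\coloneqq\int_0^sd\lambda\int d\by\,\vartheta_1(\bx-\lambda\by)\,\sigma(\by)\,\by,\qquad x_0\coloneqq\sqrt{\tau^2+\bx^2}.
\]
By \cite[(3.13)]{BCRV}, the transverse current of the transport up to parameter $s$ has, apart from a constant factor, the profile
\[
a_s(u,\bn)=\int d\tau\,\vartheta_0(\tau)\int d\bx\,\delta(u-x_0+\bn\bx)\,\brho_s(\bx)^\perp .
\]
Since $\mathrm{Im}\langle f,g\rangle=-\frac14\int du\,(\partial_uf,g)$, it produces the state \eqref{e.coh} with $b$ a constant multiple of $\partial_ua_s$.

\medskip
We have $\brho_s=\vartheta_1*(\kappa_s\bz)$, where $\kappa_s(\bz)\coloneqq\int_0^sd\lambda\,\lambda^{-4}\sigma(\bz/\lambda)$. These functions are bounded by $C|\bz|^{-3}$, uniformly in $s$. Their pointwise limit $\kappa_\infty$ is smooth away from $0$ and homogeneous of degree $-3$. Let $\brho\coloneqq\brho_\infty$ and $\bw\coloneqq\bx^\perp$. In the convolution integral one has $|\bz^\perp|\le|\bw|+C$. Together with Euler's relation for the homogeneous field $\kappa_\infty\bz$, this gives
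\be\label{e.rho}
|\brho^\perp|+x_0\,|(\bn\nabla)\brho^\perp|\le C(1+|\bw|)\,x_0^{-3},\qquad|(2+\bx\nabla)\brho|\le Cx_0^{-3}.
\ee
The bound on $|\brho^\perp|$ holds for all $\brho_s$ with the same constant.

\medskip
The profiles vanish for $u\le0$. For $u>0$ we integrate over the component of $\bx$ along $\bn$ and obtain
\be\label{e.a}
a_s(u,\bn)=\int d\tau\,\vartheta_0(\tau)\int_{\bn^\perp}d^2w\ \frac{x_0}u\,\brho_s(\bx)^\perp,
\ee
where now $x_0=(\tau^2+\bw^2+u^2)/2u$ and $\bx=\bw+(x_0-u)\bn$. By \eqref{e.rho} the inner integrand is bounded by $Cu(1+|\bw|)(\tau_1^2+\bw^2)^{-2}$, which is integrable. So $a_s$ converges locally boundedly to $a\coloneqq a_\infty$, and the limit state is determined by $\partial_ua$. At fixed $\bw$ one has $u\partial_u\bx=-x_0\bn$ and $|u\partial_ux_0|\le x_0$. Hence $u\partial_u$ applied to the integrand of $a$ obeys the same bound. Thus $|a|+|u\partial_ua|\le Cu$, and $a$ is Lipschitz continuous in $u\in\RR$.

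\medskip
For $u\ge1$ we substitute $\bw=u\bv$ in \eqref{e.a}, which turns the integrand into $ux_0\brho^\perp$. At fixed $\bv$ one has $u\partial_u\bx=\bx-(\tau^2/u)\bn$ and $u\partial_ux_0=x_0-\tau^2/u$. Therefore
\[
u\partial_u\big(ux_0\brho^\perp\big)=ux_0\,(2+\bx\nabla)\brho^\perp-\tau^2\,(1+x_0\,\bn\nabla)\brho^\perp .
\]
By \eqref{e.rho} and $x_0\ge u(1+\bv^2)/2$, this is bounded by $Cu^{-1}(1+\bv^2)^{-2}$. So $|\partial_ua|\le Cu^{-2}$, uniformly in $\bn$, which proves \eqref{e.decay} for the radiation field.

\medskip
On the extended algebra there is the additional contribution $\nabla\triangle^{-1}\varrho_0$ of the gauge bridge, where $\varrho_0$ is a test function supported in $V_+$ and $\triangle$ is the Laplacian \cite[Prop.~4.3]{BCRV}. It adds to $b$ a multiple of $\bn\int dx\,\delta(u-x_0+\bn\bx)\varrho_0(x)$. This function is smooth and has compact support in $u>0$, so \eqref{e.decay} remains true.

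\section{Appendix}\label{aD}

We prove Lemma~\ref{l.mirror}. If $\omega$ is quenched in $V_+$, the standard form of $\cM$ is that of $\cR_0$ on $\cF$. By \eqref{e.mod}, $\widehat\omega$ is then the vector state of some $\xi\in\cF$. Conversely, if $\widehat\omega$ is a Fock state, $\omega$ is quenched, since the two states agree on $\fA_0$. It remains to establish the extension and the energy bound.

\medskip
Let first $\omega$ be a Fock state. We use an argument from the theory of Dirichlet forms on standard forms \cite{Ci}; for a related result on the energy of vectors in the natural cone see \cite[Sect.~5.1]{KiRo}. Since $\xi$ depends continuously on the functional that it represents, it suffices to treat finite sums $\omega=\sum_{i=1}^n\langle\Psi_i,\,\cdot\ \Psi_i\rangle$. Consider the standard form of $\cR_0\otimes M_{n+1}$ on $\cF\otimes M_{n+1}$, with matrix units $e_{ij}$, $0\le i,j\le n$. Analytic continuation of \eqref{e.mod} gives
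\[
e^{-tH}\Delta^{1/4}A\Omega=\Delta^{1/4}\alpha_t(A)\Omega,\qquad A\in\cR_0,\ t\ge0 .
\]
So $T\coloneqq e^{-tH}\otimes1$ preserves the natural cone. The vector $\eta\coloneqq\sum_i(\Psi_i\otimes e_{0i}+J\Psi_i\otimes e_{i0})$ is invariant under the modular conjugation. It is thus the difference $\eta_+-\eta_-$ of two vectors in the cone with orthogonal supports, and $|\eta|\coloneqq\eta_++\eta_-$ induces the same functional as $\eta$. This functional is block diagonal with respect to $e_{00}$ and $1-e_{00}$, and its first block is $\omega$. Hence the $00$-component of $|\eta|$ is $\xi$. Since $\langle\eta_+,T\eta_-\rangle\ge0$ and $JHJ=H$, we obtain
\[
\langle\xi,(1-e^{-tH})\xi\rangle\le\big\langle|\eta|,(1-T)|\eta|\big\rangle\le\langle\eta,(1-T)\eta\rangle\le2t\,\omega(H).
\]
Dividing by $t$ and letting $t\to0$ gives $\widehat\omega(H)\le2\omega(H)$.

\medskip
For general $\omega$ consider the sesquilinear form $s_\omega(A,B)\coloneqq\langle\widehat J\pi(A)^*\xi,\pi(B)\xi\rangle$ on $\fA_0$. It satisfies $s_\omega(W(g),W(f))=\widehat\omega(W(f+\theta g))$ and is given by the formula, cf.\ \cite{PuWo},
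\be\label{e.pw}
s_\omega(A,A)=\frac1\pi\int_0^\infty\frac{d\lambda}{\lambda^{3/2}}\ \inf_{B+C=A}\big\{\lambda\,\omega(B^*B)+\omega(CC^*)\big\},
\ee
where $B,C\in\fA_0$. Indeed, by Kaplansky's theorem the infimum can be taken in $\cM$. It is not changed if $A,B,C$ are compressed by the support projection of $\omega$, so we may assume that $\omega$ is faithful, with modular operator $\Delta_\xi$. The infimum is then the expectation value of $\lambda\Delta_\xi(\lambda+\Delta_\xi)^{-1}$ in $\pi(A)\xi$, and the integral is that of $\Delta_\xi^{1/2}$.

\medskip
Let $\omega_\eps=\omega\Phi_\eps$, and let $A\in\fA_0$ be a finite linear combination of Weyl operators. The map $\Phi_\eps$ preserves $\fA_0$ and satisfies the Schwarz inequality. So \eqref{e.pw} yields $s_{\omega_\eps}(A,A)\ge s_\omega(\Phi_\eps A,\Phi_\eps A)$. The right hand side tends to $s_\omega(A,A)$, because $m_\eps f\to f$ in $\cD$. On the other hand, the infimum in \eqref{e.pw} is weak* upper semicontinuous in the state and bounded by $\min(\lambda,1)\|A\|^2$. Fatou's lemma therefore gives $\limsup_{\eps\to0}s_{\omega_\eps}(A,A)\le s_\omega(A,A)$.

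By polarization, the mirror states of $\omega_\eps$ converge to $\widehat\omega$ on all Weyl operators over $\cD_0+\cD_-$. By Lemma~\ref{l.fin}(i) and the first step, they are Fock states with mean energy at most $2E(\omega)$. So, by \eqref{e.equi} and Lemma~\ref{l.dense}, they converge on $\fA$ to a state of energy at most $2E(\omega)$. The GNS vector of this state is cyclic for the Weyl operators over the dense space $\cD_0+\cD_-$. Hence its GNS representation extends $\widehat\pi$, and the proof is complete.

\section{Appendix}\label{aE}

We finally prove Proposition~\ref{p.sharp}. The group $G$ is compact or solvable, hence amenable. By Reiter's condition there are probability measures $\mu_j$ on $G$ such that $\sum_j\|\Lambda\mu_j-\mu_j\|<\infty$ for each $\Lambda\in G$. After small modifications we may assume that they are equivalent to Haar measure and that the matrix norm $\|\Lambda\|$ is $\mu_j$-integrable. Let $\Lambda_j$ have law $\mu_j$ and let $\zeta_j$ be standard Gaussian variables, all of them independent. By Kakutani's theorem their joint law $\mathbb P$ is quasi-invariant under $(\Lambda_j)_j\mapsto(\Lambda\Lambda_j)_j$, $\Lambda\in G$.

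\medskip
Fix a smooth $v\in\cD_0$, $v\neq0$, with compact support. For each $\Lambda$, the functional $\mathrm{Re}\langle\Lambda v,\cdot\,\rangle$ on $\cD_0$ is non-zero. By Fubini's theorem, applied to a non-degenerate Gaussian measure on $\cD_0$, there is some $f\in\cD_0$ with $\mathrm{Re}\langle\Lambda v,f\rangle\ne0$ for almost all $\Lambda\in G$. Choose $\lambda_j$ so large that
\be\label{e.half}
\int d\mu_j(\Lambda)\,\exp\big(-2(\lambda_j/j)^2(\mathrm{Re}\langle\Lambda v,f\rangle)^2\big)\le\tfrac12 .
\ee
The dilations act unitarily on $\cK$, preserve $\cD_0$, commute with Lorentz transformations and rescale the energy. So there are dilations $R_j$ such that the $j$-th term of
\[
w\coloneqq\sum_j\lambda_j\zeta_j\,R_j\Lambda_jv
\]
has mean square at most $4^{-j}$ in the norm $\|k^{1/2}\cdot\|$. The series converges almost surely in this norm. Consider the irreducible representations $\pi_w(W(g))\coloneqq e^{2i\,\mathrm{Re}\langle w,g\rangle}W(g)$ of $\fA$ and their direct integral $\pi$ with respect to $\mathbb P$. Let $\omega$ be the state induced by the constant section $\Omega$. The partial sums of $w$ give Fock states of mean energy at most $1$, so $\omega$ has finite energy. By independence and \eqref{e.half}, $|\omega(W(R_jf/j))|\le1/2$, although $R_jf/j\to0$ in $\cK$. So $\omega$ is not quenched.

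\medskip
The representation $\pi$ is factorial. For a central element is the strong limit of a bounded sequence $\pi(A_n)$. After passing to a subsequence, $\pi_w(A_n)$ converges strongly for almost all $w$, and the limit is a scalar by irreducibility. Changing finitely many of the variables $\zeta_j,\Lambda_j$ replaces $\pi_w$ by a unitarily equivalent representation and does not affect this scalar. So it is almost surely constant, by Kolmogorov's zero-one law.

\medskip
Thus $\omega$ is primary, with GNS representation quasi-equivalent to $\pi$. Quasi-invariance of $\mathbb P$ implies that $\pi\alpha_\Lambda$ is unitarily equivalent to $\pi$ for $\Lambda\in G$, so $G\subset G_\omega$. By Proposition~\ref{p.lorentz} the group $G_\omega$ is elementary. Since $G$ is a maximal elementary group, $G_\omega=G$. The mirror state $\widehat\omega$ has finite energy and the same restriction to the cone, and it is pure because $\cZ$ is trivial. It has all the required properties.

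\begin{thebibliography}{99}\small

\bibitem{Ar} H.~Araki, Relative Hamiltonian for faithful normal states of a von Neumann algebra, Publ.\ RIMS \textbf{9} (1973) 165--209.

\bibitem{BiDy} B.~Biadasiewicz and W.~Dybalski, Quantum phase transition of infrared radiation, arXiv:2406.00203.

\bibitem{Bo} H.-J.~Borchers, The CPT-theorem in two-dimensional theories of local observables, Commun.\ Math.\ Phys.\ \textbf{143} (1992) 315--332.

\bibitem{BrRo} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, Springer, 1997.

\bibitem{Bu} D.~Buchholz, Gauss' law and the infraparticle problem, Phys.\ Lett.\ B \textbf{174} (1986) 331--334.

\bibitem{BCRV} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli, Charges in light cones and quenched infrared radiation, arXiv:2503.02342.

\bibitem{BuRo} D.~Buchholz and J.~E.~Roberts, New light on infrared problems: sectors, statistics, symmetries and spectrum, Commun.\ Math.\ Phys.\ \textbf{330} (2014) 935--972.

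\bibitem{CaDy} D.~Cadamuro and W.~Dybalski, Curing velocity superselection in non-relativistic QED by restriction to a lightcone, arXiv:1902.09478.

\bibitem{CeFa} F.~Ceyhan and T.~Faulkner, Recovering the QNEC from the ANEC, Commun.\ Math.\ Phys.\ \textbf{377} (2020) 999--1045.

\bibitem{Ci} F.~Cipriani, Dirichlet forms and Markovian semigroups on standard forms of von Neumann algebras, J.\ Funct.\ Anal.\ \textbf{147} (1997) 259--300.

\bibitem{DMMR} C.~Dappiaggi, V.~Morinelli, G.~Morsella and A.~Ranallo, The modular Hamiltonian in asymptotically flat spacetime conformal to Minkowski, arXiv:2505.20191.

\bibitem{Fa} T.~Faulkner, Proof of the QNEC, without assumptions and under a weight, arXiv:2611.11920.

\bibitem{FMS} J.~Fr\"ohlich, G.~Morchio and F.~Strocchi, Infrared problem and spontaneous breaking of the Lorentz group in QED, Phys.\ Lett.\ B \textbf{89} (1979) 61--64.

\bibitem{Ha} U.~Haagerup, The standard form of von Neumann algebras, Math.\ Scand.\ \textbf{37} (1975) 271--283.

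\bibitem{HoLo} S.~Hollands and R.~Longo, A new proof of the QNEC, arXiv:2503.04651.

\bibitem{KiRo} T.~Kibe and P.~Roy, A general proof of integer R\'enyi QNEC, arXiv:2605.15272.

\bibitem{Lo} R.~Longo, Entropy distribution of localised states, Commun.\ Math.\ Phys.\ \textbf{373} (2020) 473--505.

\bibitem{OhPe} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{Pe} D.~Petz, A variational expression for the relative entropy, Commun.\ Math.\ Phys.\ \textbf{114} (1988) 345--349.

\bibitem{PuWo} W.~Pusz and S.~L.~Woronowicz, Functional calculus for sesquilinear forms and the purification map, Rep.\ Math.\ Phys.\ \textbf{8} (1975) 159--170.

\bibitem{So} J.~Sorce, Continuum canonical purifications, arXiv:2512.17014.

\bibitem{Wa} A.~C.~Wall, Lower bound on the energy density in classical and quantum field theories, Phys.\ Rev.\ Lett.\ \textbf{118} (2017) 151601.

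\bibitem{Wo} S.~L.~Woronowicz, On the purification of factor states, Commun.\ Math.\ Phys.\ \textbf{28} (1972) 221--235.

\end{thebibliography}

\end{document}
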